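# The Decidability Frontier of Stochastic Timed Games with Exponential Delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic timed game (STG) is played on a timed automaton by two adversaries and a random player. Qualitative reachability was known to be decidable for $1\frac12$ players and one clock. Quantitative reachability was known to be decidable for a restricted class of one-clock games, and undecidable with three clocks for $2\frac12$ players and four clocks for $1\frac12$ players. We locate the frontier for exponentially distributed delays. Qualitative reachability is EXPTIME-complete for $2\frac12$ players and arbitrarily many clocks, although the value of these games cannot be approximated. Quantitative reachability is undecidable for $1\frac12$ players and two clocks. With one clock and no structural restriction, the value is computable, and the exact threshold problem lies between the bounded continuous Skolem problem and the theory of the reals with restricted exponential and sine. Our proofs also settle both conjectures of Akshay, Bouyer, Krishna, Manasa and Trivedi.

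## 1 Introduction

A real-time controller must decide what to do and when to do it, in an environment that is partly hostile and partly random. The stochastic timed games of Bouyer and Forejt [6] model this situation by dividing the locations of a timed automaton [2] among Player $\Diamond$, Player $\Box$ and nature. The two players choose delays and edges, and nature draws them. A game has $2\frac12$, $1\frac12$ or $\frac12$ players according to whether two, one or none of the strategic players are present.

The basic synthesis question is whether $\Diamond$ can enforce a given bound on the probability of reaching a target. The question is *qualitative* if the bound is $0$ or $1$, and *quantitative* otherwise. The region abstraction does not answer either version, because probabilities depend on the lengths of time intervals and a player can make these lengths arbitrarily small.

**Related Work.** Bouyer and Forejt [6] decided the qualitative problem for $1\frac12$ players and one clock. They also proved the quantitative problem undecidable for $2\frac12$ players and three clocks. Akshay, Bouyer, Krishna, Manasa and Trivedi [1] obtained undecidability for $1\frac12$ players with four clocks, and for $2\frac12$ players with five clocks under a time bound. Building on [3], they decided the quantitative problem for one-clock games with exponential delays that are structurally non-Zeno and *initialized*: the clock is reset whenever a player hands control to nature. They listed the qualitative problem with several clocks as open, and made two conjectures:

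- time-bounded quantitative reachability is undecidable for $1\frac12$ players;
- qualitative reachability is decidable for $2\frac12$ players and one clock.

Positive results with many clocks exist for models that do not combine chosen delays with continuously distributed ones. These include probabilistic timed automata [15], reactive stochastic timed automata [4], and the real-time games of [7], where players choose actions only. The value 1 problem is decidable for one-clock decision stochastic timed automata [5].

Two results on other models parallel ours. The value problem for weighted timed games is undecidable with two clocks [11]. Time-bounded reachability in continuous-time Markov decision processes is decidable relative to the first-order theory $\mathbf T$ of
$$(\mathbb R,+,\cdot,<,\exp|_{[0,1]},\sin|_{[0,1]}),$$
and a related question is hard for the bounded continuous Skolem problem [16]. According to a result of Macintyre and Wilkie, Schanuel's conjecture implies that $\mathbf T$ is decidable. That result is stated and used in [16], which notes that a complete proof had not been published. We therefore state our corresponding theorem as an unconditional reduction to $\mathbf T$.

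**Contributions.** Table 1 shows our results for exponential delays.

| Players | Clocks | Qualitative | Quantitative | Approximating the value |
|---|---|---|---|---|
| $1\frac12$ | 1 | Decidable [6] | **Reduces to $\mathbf T$, Skolem-hard** | **Possible** |
| $1\frac12$ | $\ge2$ | **Decidable** | **Undecidable** | Not settled here |
| $2\frac12$ | 1 | **Decidable** | **Reduces to $\mathbf T$, Skolem-hard** | **Possible** |
| $2\frac12$ | $\ge2$ | **EXPTIME-complete** | **Undecidable** | **Impossible with 6 clocks** |

*Table 1. Reachability in exponential STGs. Bold entries are proved below.*

Two of the results also cover uniform delays, and they prove the conjectures of [1]. The two-clock undecidability result holds for uniform delays under a fixed time bound. The one-clock qualitative result holds for any mixture of uniform and exponential delays.

## 2 Stochastic Timed Games

A timed automaton has finitely many locations, clocks and edges. Each location has an invariant, and each edge has a guard and a set of clocks to reset. Invariants and guards are conjunctions of comparisons of a clock with a natural number. We write $M\ge1$ for an integer bounding these numbers.

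A *state* $s=(\ell,\nu)$ is a location together with a clock valuation satisfying its invariant. A *move* $(t,e)$ lets $t\ge0$ time units pass within the invariant, takes an edge $e$ whose guard holds, and ends in a state. The set $I(s)$ of delays of moves from $s$ is assumed non-empty. *Regions* are the usual equivalence classes of states for the constant $M$ [2].

**Definition 1** ([6]). An STG consists of a timed automaton, a partition of its locations among $\Diamond$, $\Box$ and nature, positive integer weights on nature's edges, and a probability measure $\mu(s)$ on $I(s)$ for each state $s$ of nature. At such a state, nature draws $t$ from $\mu(s)$. It then draws one of the moves $(t,e)$ with probability proportional to the weight of $e$.

**Distributions.** We use the distributions singled out in [1]. A state $s$ of nature is

- *punctual* if $I(s)$ is finite and $\mu(s)$ is uniform on it;
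- *exponential* if $I(s)=\mathbb R_{\ge0}$ and $\mu(s)$ is exponential, with a rational rate $\alpha_\ell>0$ depending on the location;
- *uniform* if $I(s)$ is bounded, has positive length, and $\mu(s)$ is normalized Lebesgue measure.

An STG is *standard* if each state of nature is of one of these kinds. A standard STG is *exponential* if it has no uniform states, and *uniform* if it has no exponential states.

**Strategies and Runs.** As in [1], strategies are deterministic and measurable, and may depend on the whole history. Runs start in a given location with all clocks zero. A pair of strategies determines a probability measure $\mathcal P$ on runs. The set $T$ of target locations is assumed absorbing.

**Example.** Player $\Box$ owns a location $A$ with invariant $x<1$, and must leave it for $B$ when $0<x<1$. At $B$, nature draws an exponential delay of rate 1. If $x<1$ afterwards, the run enters the target. Otherwise $x$ is reset and the run returns to $A$. In the region graph the target is reached almost surely. In the game, $\Box$ can leave $A$ at $x=1-\varepsilon2^{-k}$ on the $k$th visit, and the target is then reached with probability at most $\varepsilon$.

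**Reachability Problem.** Given a threshold $\bowtie p$ with $p$ rational, the problem asks whether $\Diamond$ has a strategy ensuring $\mathcal P(\text{reach }T)\bowtie p$ against every strategy of $\Box$. The *time-bounded* version counts only runs that reach $T$ within a given time. The *value* is $\sup_\Diamond\inf_\Box\mathcal P(\text{reach }T)$.

We call the player who wants to reach $T$ *Max* (she), and the opponent *Min* (he). Thus $\Diamond$ is Max for the thresholds $\ge,>$ and Min for $\le,<$.

**Theorem 2.**

1. Quantitative reachability is undecidable for $1\frac12$-player STGs with two clocks, whether exponential or uniform. For uniform STGs it remains undecidable under a fixed time bound.
2. For exponential $2\frac12$-player STGs with six clocks, it is undecidable whether the value is 1. No algorithm approximates the value within any fixed error below $\frac12$.
3. Qualitative reachability is EXPTIME-complete for exponential $2\frac12$-player STGs with arbitrarily many clocks. It is also in EXPTIME for standard $2\frac12$-player STGs with one clock.
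4. For exponential $2\frac12$-player STGs with one clock, the value can be computed to any given precision. Quantitative reachability with thresholds $<,\le,\ge,>$ is Turing reducible to $\mathbf T$. The bounded continuous Skolem problem reduces to it, already for $1\frac12$ players.

Section 3 proves parts 1 and 2, Section 4 proves part 3, and Section 5 proves part 4.

## 3 Undecidability Results for Quantitative Reachability

Both reductions start from a two-counter machine $\mathcal M$ whose counters $c_1,c_2$ are initially zero and which never decrements a zero counter. Halting is undecidable for such machines [17].

Our games have two terminal locations, *win* (the target) and *lose*. A *coin* is a location of nature whose invariant forces a clock that has just been reset to remain zero. It realizes any rational distribution in no time. Forced waits, such as "wait until $x=1$", use an invariant and an equality guard. Valuations that do not arise in the intended use of a location are sent to a sink, so no state is blocked.

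### 3.1 Quantitative reachability for $1\frac12$ STGs with two clocks

**Theorem 3.** From $\mathcal M$ one can construct an exponential and a uniform $1\frac12$-player STG, each with two clocks, with the following properties. Every strategy wins with probability at most $\frac12$. Some strategy wins with probability $\frac12$ if and only if $\mathcal M$ does not halt. In the uniform game, such a strategy can be chosen to end the run almost surely within $\Delta$ time units, where $\Delta$ does not depend on $\mathcal M$.

In [1], $\Diamond$ proposes the next counter value, and a coin decides whether to charge her a quadratic penalty for her error. With two clocks there is no such coin, since no clock is zero while both the old and the new value are stored. We keep the idea of a quadratic payoff but reverse the roles. Nature proposes the new value, and the payoffs make it optimal for $\Diamond$ to accept exactly the proposals in a narrow window. This requires a model of computation that tolerates errors.

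A *window program* is a finite graph that operates on a register $z\in(0,1)$. Its nodes are *or-nodes*, *and-nodes* and *steps*, and every cycle contains a step. A step has

- one successor;
- a *range* $D(z)$, equal to $(0,1)$ or to $(z,1)$;
- a *window* $(a(z),b(z))$, where $a,b\in\mathbb Q(z)$ have no poles in $[0,1]$ and $a<b$ on $(0,1)$.

Acceptance is defined inductively. An or-node accepts $z$ if some successor does, and an and-node accepts $z$ if all successors do. In particular, an or-node without successors rejects and an and-node without successors accepts. A step accepts $z$ if its window is not contained in $D(z)$, or if its successor accepts some $u$ in the window.

Each accepted pair of a node and a value appears at a finite stage of this induction. At every stage, each node accepts an open set of values. The start node is a step with range $(0,1)$ and a constant window, so its behaviour does not depend on $z$. The program *accepts* if its start node does.

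The *duration* of a step from $z$ to $u$ is $u$ if the range is $(0,1)$, and $u-z$ otherwise.

**Lemma 4.** From $\mathcal M$ one can construct a window program that accepts if and only if $\mathcal M$ halts. The degrees of its rational functions are bounded independently of $\mathcal M$. Every path from the start on which each new value lies in both the window and the range has total duration less than 4.

*Proof.* For rational $\gamma\in(0,1)$, take a step with range $(0,1)$, a rejecting successor, $a=(z-\gamma)/2$ and $b=a+\frac12$. It accepts exactly when $z<\gamma$. Taking $a=(\gamma-z)/2$ tests $z>\gamma$ instead.

Write $n=10/z$ and $n'=10/u$, and let $\varepsilon=\frac1{100}$. For $0\le r\le5$, define the node $\mathrm{Check}_r$ as
$$\big(|n-12-r|<\varepsilon\big)\ \text{ or }\ \big(n>17\ \text{ and }\ \mathrm{Down}_r\big).$$
Here $\mathrm{Down}_r$ is the step with range $(z,1)$, window $|n'-(n-6)|<\varepsilon/n^2$, and successor $\mathrm{Check}_r$. For $n>17$ its window lies in its range.

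The node $\mathrm{Check}_r$ accepts every integer $n\ge12$ congruent to $r$ modulo 6. It accepts only numbers within $2\varepsilon$ of such an integer, because the errors of a countdown add up to at most $\varepsilon\sum_{j\ge0}(17+5j)^{-2}<\varepsilon$.

Encode the counters after $k$ instructions by $N=2^{c_1}3^{c_2}5^{k+2}$. The current instruction $i$ and the residue $r$ of $N$ modulo 6 determine the next instruction $i_r$. They also determine the factor $\rho_{i,r}\in\{5,10,15,\frac52,\frac53\}$ by which $N$ changes. Let $\mathrm{Sim}_{\mathrm{halt}}$ accept, and for the other instructions put
$$\mathrm{Sim}_i=\bigvee_r\big(\mathrm{Check}_r\text{ and }\mathrm{Mul}_{i,r}\big).$$
The step $\mathrm{Mul}_{i,r}$ has window $|n'-\rho_{i,r}n|<\varepsilon$ and successor $\mathrm{Sim}_{i_r}$. The start step has window $|n'-25|<\varepsilon$ and leads to the node of the first instruction. These steps have range $(0,1)$, which contains their windows.

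If $\mathcal M$ halts, the exact codes witness acceptance. Conversely, suppose that $\mathrm{Sim}_i$ accepts $n$, where $i$ is not the halting instruction and $n$ is within $\frac12$ of the current code $N$. Some $\mathrm{Check}_r$ and $\mathrm{Mul}_{i,r}$ both accept $n$. This forces $|n-N|<2\varepsilon$ and $r\equiv N\pmod 6$. Hence $\mathrm{Sim}_{i_r}$ accepts, at an earlier stage, a number within $31\varepsilon<\frac12$ of the next code. By induction on the stage, $\mathcal M$ halts.

A path begins with the start step, which produces a value below $0.41$, and continues with multiplication steps, each dividing $z$ by at least $1.6$. Their durations add up to less than 2. The subsequent countdown durations telescope to less than 1. Finally there is at most one test, of duration less than 1. ∎

Give *win* the payoff $1$ and *lose* the payoff $-1$. To *end with payoff 0* means to choose between them with equal probabilities.

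Fix a step. Let $H(z)$ be the sixth power of a common denominator of $a$ and $b$ that has no zeros in $[0,1]$. Then $H(b-a)^3$ and
$$h(z,u)=H(z)\,(u-a(z))\,(u-b(z))$$
are polynomials, and $h$ is negative exactly on the window.

**Lemma 5.** For either kind of STG there are constants $\kappa,\beta>0$, functions $w(u)>0$ and $P(u)$, an interval $J(z)\supseteq D(z)$, and effectively constructible two-clock gadgets with the following behaviour. A register value is always stored with one clock at zero.

1. From register value $z$, nature proposes $u\in J(z)$ with density $\beta w(u)$. With the remaining probability the run ends with payoff 0.
2. Player $\Diamond$ may then wait, which changes $u$. Waiting strictly decreases both $P(u)$ and $P(u)+h(z,u)/w(u)$. For almost every proposal outside $D(z)$, waiting cannot bring it into $D(z)$.
3. She may *quit*, which ends the run with expected payoff $\kappa\,(P(u)+h(z,u)/w(u))$.
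4. If $u\in D(z)$, she may instead *commit*, which stores $u$ in the register. A fair coin then either leads to the successor of the step or ends the run with expected payoff $2\kappa P(u)$.
5. From register value $z$, a *compensation gadget* ends the run with expected payoff $-\kappa\beta R(z)$, where
$$R(z)=\int_{J(z)}(wP+h)\,du+\tfrac16H(b-a)^3 .$$

In the uniform case, the time from the start of item 1 to a commit is the duration of the step. The time taken by each gadget is bounded in terms of the degrees of $h$ and $R$.

*Proof.* **Uniform delays.** The register is stored as $x=z$, $y=0$, or with the two clocks exchanged. The location records which form is in use.

Suppose first that $y=0$ and $x=\xi\in[0,3]$. Draw a uniform delay subject to $y\le3$, then wait until $y=3$ and reset $y$. In the $j$th repetition, the draw ends with $x\ge3j$ with probability $\xi/3$, independently of the earlier draws. So we can obtain the expected payoffs $\pm(\xi/3)^m$. By tossing a coin first, we obtain any sufficiently small rational multiple of any rational polynomial in $\xi$.

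For the proposal, nature draws a uniform delay subject to $y\le1$, and $\Diamond$ may wait subject to the same invariant. Thus $w=\beta=1$.

- If $D(z)=(0,1)$, let $u=y$ and $J(z)=[0,1]$. Committing has guard $0<y<1$ and resets $x$.
- If $D(z)=(z,1)$, let $u=x$ and $J(z)=[z,z+1]$. Committing has guard $y>0\wedge x<1$ and resets $y$.

Waiting increases $u$, and $D(z)$ and $J(z)$ have the same left end. So item 2 holds with $P(u)=-Ku$ for a large integer $K$. The payoffs in items 4 and 5 are polynomials in the register, and are available for small rational $\kappa$.

For item 3, put $s=2-y$, so that $x-2=z-s$. A uniform draw subject to $y\le2$ replaces $s$ by a uniform point of $[0,s]$. It therefore turns $s^j$ into $s^j/(j+1)$ in expectation. Make $k\ge1$ such draws, reset $y$, and pay a small multiple of $(x-2)^m$. The expected payoff is that multiple of
$$\sum_{j=0}^m\binom mj\,(j+1)^{-k}\,z^{m-j}(-s)^j .$$
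The Vandermonde matrix $\big((j+1)^{-k}\big)$, with $0\le j\le m$ and $1\le k\le m+1$, is invertible. Hence these functions span $\mathbb Q[z,s]=\mathbb Q[z,u]$. Nature can select $k$, $m$ and a sign by the edge that ends its first draw, so no coin is needed. This gives item 3 for small $\kappa$. The claims about time follow from the construction.

**Exponential delays.** The register is stored as $y=0$, $x=1-\delta$, where
$$E:=\mathrm e^{\delta}=1+(\mathrm e-1)z .$$
A delay of rate $j$ started at once ends with $x>1$ with probability $E^{-j}$. Started when $x=1$, it ends with $y>1$ with probability $\mathrm e^{-j}E^j$. A further factor $\mathrm e^{-i}$ comes from resetting a clock and testing whether a delay of rate $i$ exceeds 1.

It follows that any finitely many Laurent polynomials in $E$ over $\mathbb Q(\mathrm e)$ are available as expected payoffs, up to a common factor $\kappa>0$. For $\kappa$ take the square of a common denominator in $\mathbb Q[\mathrm e^{-1}]$, times a high power of $\mathrm e^{-1}$, times a small rational.

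For the proposal, wait until $x=1$ and reset $x$, so that $y-x=\delta$. Draw a delay of rate 3, and end with payoff 0 if $x\ge1$. Otherwise pass control to $\Diamond$ under the invariant $x\le1$, and define $u$ by
$$F:=\mathrm e^{1-x}=1+(\mathrm e-1)u .$$
The proposal has density $\beta w$ on $J(z)=(0,1)$, where $w=F^2$ and $\beta=3\mathrm e^{-3}(\mathrm e-1)$. Committing has guard $0<x<1$ and resets $y$. If $D(z)=(z,1)$ we add the guard $y<1$, which says that $u>z$.

Waiting decreases $u$, and $D(z)$ and $J(z)$ have the same right end. So item 2 holds with $P=-K/w$ for a large integer $K$. The payoffs in items 4 and 5 are Laurent polynomials of the required kind.

When $\Diamond$ quits, draw a delay of rate 2. If $x<1$ still holds, draw a second delay, of rate 1. Consider three events: the first delay ends with $1\le x\le2$; the second ends with $1\le x\le2$; both end with $x<1$. Their probabilities are
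$$\frac{1-\mathrm e^{-2}}{F^2},\qquad \frac{2(1-\mathrm e^{-1})(F-1)}{F^2},\qquad \frac{(F-1)^2}{F^2}.$$
These are non-zero $\mathbb Q(\mathrm e)$-multiples of $1/w$, $u/w$ and $u^2/w$. Outside the three events, end with payoff 0.

In each of the three events, wait until $x=2$ and reset $x$, then wait until $y=3$ and reset $y$. This restores the old register value, so we can pay a polynomial in $z$ that depends on the event. Since $h-K$ is quadratic in $u$, we obtain the expected payoff $\kappa(h-K)/w$ required by item 3. ∎

*Proof of Theorem 3.* Translate the program of Lemma 4 as follows. Or-nodes become coins, and and-nodes become locations of $\Diamond$ in which time cannot pass. An or-node without successors ends with payoff 0, and an and-node without successors leads to *lose*. A step becomes a fair coin between its compensation gadget and its proposal. The initial valuation stores $z=0$ in the uniform game and $z=1$ in the exponential game. The gadgets of the start step work for these values too.

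Each step ends the run with probability at least $\frac12$. So the run ends almost surely, and the expected payoff is $2\mathcal P(\textit{win})-1$.

The *local payoff* of a visit to a node is the final payoff if the run ends during that visit, and 0 otherwise. The expected payoff is the sum of the expected local payoffs. At a step, committing has expected local payoff $\kappa P(u)$. By Lemma 5, $\Diamond$ maximizes the expected local payoff exactly when, for almost all proposals, she does not wait, and she commits if and only if $u$ lies in both the window and the range. The maximum is
$$\frac{\kappa\beta}2\left(\int_{D(z)}\max(0,-h)\,du-\frac16H(b-a)^3\right).$$
Since $\int_a^b(-h)\,du=\frac16H(b-a)^3$, this maximum is at most 0, with equality exactly when the window lies in $D(z)$. So the expected payoff from any node is at most 0.

Suppose that the program does not accept. Let $\Diamond$ choose the first non-accepting successor at each and-node. At steps, let her never wait, and commit exactly on the window. She then meets only non-accepted pairs, every expected local payoff is 0, and $\mathcal P(\textit{win})=\frac12$. In the uniform game, Lemmas 4 and 5 bound the elapsed time by an absolute constant $\Delta$.

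For the converse, we show by induction on the stage that every strategy has negative expected payoff from an accepted pair. This is immediate for and-nodes and or-nodes. At a step, we are done if the expected local payoff is negative. Otherwise the window lies in the range, and $\Diamond$ commits at once to almost every proposal in it. The values in the window that the successor accepts at an earlier stage form a non-empty open set. One of them is committed with positive probability, and the induction hypothesis applies. ∎

### 3.2 Approximating the value of $2\frac12$ STGs

The next reduction turns ratios of small probabilities into a large gap by restarting the simulation. This device is familiar from probabilistic automata [9].

**Theorem 6.** Given $\mathcal M$ and a rational $\theta\in(0,1)$, one can construct an exponential STG with six clocks whose value is 1 if $\mathcal M$ halts, and at most $\theta$ otherwise.

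*Proof.* One clock $m$ measures periods of length 2. Another clock, with value $v\in(0,1)$ when $m=0$, stores the number $1-\mathrm e^{-(1-v)}$. The number survives a period if the clock is reset when it reaches 2, and invariants enforce this reset. Player $\Diamond$ can write any number in $(0,1-\mathrm e^{-1})$ into a free clock by resetting it when $1<m<2$.

To *sample* a stored number, start a delay of rate 1 at $m=0$. The sample succeeds if the clock is still below 1 when the delay ends, and the period is then completed. The probability of success is the stored number. By sampling repeatedly we can sample any fixed monomial in the stored numbers.

We store four numbers $\sigma,a,b_1,b_2$ and keep one clock free. The location records which clock has which role. A round proceeds as follows.

- Player $\Diamond$ writes $\sigma$, and writes $a=b_1=b_2$ by a simultaneous reset. She *claims* $a\le\sigma^{10}$.
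- At a zero test of $c_i$, she chooses a branch. She claims $a^3\le b_i^2$ for zero, and $b_i^2\le a^3$ for non-zero.
- At an increment or decrement, she replaces each $r\in\{a,b_1,b_2\}$ in turn by a new number $r'$. She claims $\sigma r'\le r^j$ and $\sigma r^j\le r'$. Here $j=8$ if $r=b_i$ and $c_i$ is incremented, $j=2$ if $r=b_i$ and $c_i$ is decremented, and $j=4$ otherwise.
- The halting instruction leads to *win*.

Player $\Box$ may challenge a claim $f\le g$ when it is made, in a location where time cannot pass. With probability $\theta$ we then sample $g$, and success leads to *win*. With probability $1-\theta$ we sample $f$, and success leads to *lose*. Any failed sample starts a new round.

Suppose that $\mathcal M$ halts. In each round $\Diamond$ uses the same small $\sigma$, starts with $a=\sigma^{11}$, takes exact powers and follows $\mathcal M$. Then $b_i=a^{2^{c_i}}$ between instructions, and each claim $f\le g$ satisfies $f\le\sigma g$. There are finitely many claims, so each round ends the game with probability bounded away from 0. The game therefore ends almost surely, and $\mathcal P(\textit{lose})\le\sigma\frac{1-\theta}\theta\mathcal P(\textit{win})$. Letting $\sigma\to0$ gives value 1.

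Suppose that $\mathcal M$ does not halt. In each round $\Box$ challenges the first false claim. Put $L=-\log\sigma$, and let $A$ be the initial value of $-\log a$. While the claims are true, $A\ge10L$, and an update multiplies $-\log r$ by $j\ge2$ with error at most $L$. Hence $-\log r$, divided by the product of its exponents so far, stays within $L\sum_{k\ge1}2^{-k}=L$ of $A$. Between instructions we thus have
$$\frac9{11}\,2^{c_i}\le\frac{\log b_i}{\log a}\le\frac{11}9\,2^{c_i}.$$
Since $\frac{11}9<\frac32<\frac{18}{11}$, a true claim at a zero test selects the correct branch. The halting instruction is therefore never reached. Every challenged claim has $f>g$, so $\mathcal P(\textit{win})\le\frac\theta{1-\theta}\mathcal P(\textit{lose})$. Hence $\mathcal P(\textit{win})\le\theta$. ∎

## 4 Decidability Results for Qualitative Reachability

Section 5 will need a class slightly larger than the exponential STGs. Call an STG *regenerative* if there is $c>0$ such that every non-punctual state $s$ of nature satisfies the following conditions: $I(s)=\mathbb R_{\ge0}$, the measure $\mu(s)$ has a density between $c$ and $1/c$ on $[0,M]$, and it gives mass at least $c$ to $(M,\infty)$.

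**Theorem 7.** For regenerative STGs, and for standard STGs with one clock, one can compute in exponential time two unions of regions $W^{=1}$ and $W^{>0}$ with the following properties.

1. From $W^{=1}$, Max has a strategy ensuring $\mathcal P(\text{reach }T)=1$. From every other state, Min has a strategy ensuring $\mathcal P(\text{reach }T)<1$.
2. From $W^{>0}$, Max has a strategy ensuring $\mathcal P(\text{reach }T)>0$. From every other state, Min has a strategy ensuring $\mathcal P(\text{reach }T)=0$.

The algorithm does not use the densities or the constant $c$.

This decides every qualitative threshold. EXPTIME-hardness already holds for two-clock games without nature [12], so Theorem 2(3) follows.

The proof refines regions by recording which time intervals Min may have made negligible. This refinement is related to the corner-point abstraction of [5] and to the separated clock values of [7]. The use of long delays to forget the past comes from [4], and the nested fixed point has the usual form for almost-sure reachability [10].

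**Gaps and slots.** Given a valuation $\nu$, mark on the circle $\mathbb R/\mathbb Z$ the point $0$ and the points $-\nu(x)$ for the clocks with $\nu(x)\le M$. The open arcs between consecutive marks are the *gaps* of $\nu$.

Cut $[0,M]$ at all numbers that are marks modulo 1. The cut points, the open intervals between them, and the *last slot* $(M,\infty)$ are the *slots*. Each bounded open slot is a copy of a gap, and each gap has $M$ copies. We name gaps and slots by their positions in order.

An *action* is a pair of a slot and an edge that yields a move. The available actions, and the region to which each one leads, depend only on the current region.

A delay $t\le M$ changes the gaps in three stages. The gap containing $t$, if there is one, is cut in two. Some old marks are erased, which merges gaps. The circle is then rotated so that $t$ becomes 0. The pattern of cutting and merging depends only on the region and the action. After a delay in the last slot there is a single gap.

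**Labelled regions.** A *labelled region* declares each gap of a region *wide* or *narrow*. We write $r^\top$ for the region $r$ with all gaps wide. Labels are updated by the following rules.

- The two pieces of a narrow gap are narrow.
- If Max or nature cuts a wide gap, both pieces are wide. If Min cuts it, he declares one piece wide and the other narrow.
- A merged gap is wide if one of its parts is wide.
- After a delay in the last slot, the single gap is wide.

An action of nature is *possible* if it has positive probability. A state of nature is *rigid* if $I(s)$ contains at most one open slot, and *diffuse* otherwise. These notions depend only on the region. At a rigid state, so does the probability of each action, and the delay is uniform within its slot.

A possible action is *solid* in a labelled region if the region is rigid, or the slot is the last one, or the slot is a copy of a wide gap.

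**Lemma 8.** For each game covered by Theorem 7 there is $c\in(0,1)$ such that the following hold at every diffuse state $s$.

1. The density lies between $c$ and $1/c$ on $I(s)\cap[0,M]$. The last slot, if available, has probability at least $c$.
2. With probability at least $c$, all gaps of the next state have length at least $\frac14$.
3. For every labelling, with probability at least $c$ the action is not solid or leaves no narrow gap.

*Proof.* If $I(s)=\mathbb R_{\ge0}$, item 1 holds by assumption, and the last slot gives items 2 and 3.

Otherwise $s$ is a uniform state of a one-clock game. Since $I(s)$ contains two open slots, it contains the delays leading to an entire interval $j<x<j+1$. So the length of $I(s)$ lies in $[1,M]$, which gives item 1. The middle half of that interval gives item 2. With one clock, every new gap contains a piece of the gap that was cut. A solid action therefore makes all gaps wide, which gives item 3. ∎

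**The algorithm.** Call a set $Y$ of regions *closed* if the following hold at its non-target regions: Max has an action that stays in $Y$, all actions of Min stay in $Y$, and all possible actions of nature stay in $Y$.

For closed $Y$, let $\mathrm{Att}(Y)$ be the least set of labelled regions over $Y$ that contains

- the target regions, with any labelling;
- those of Max with an action into $\mathrm{Att}(Y)$;
- those of Min from which every action and declaration leads into $\mathrm{Att}(Y)$;
- those of nature with a solid action into $\mathrm{Att}(Y)$.

Start with the set $Y$ of all regions. If $Y$ is not closed, remove a region at which closure fails. Otherwise, remove a region $r$ with $r^\top\notin\mathrm{Att}(Y)$, if there is one. Repeat until nothing can be removed, and call the result $W^{=1}$. Target regions are never removed. There are exponentially many labelled regions and actions, so the algorithm takes exponential time.

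**Lemma 9.** From $W^{=1}$, Max reaches $T$ almost surely.

*Proof.* An *attempt* starts by labelling all gaps wide, and then follows the attractor $\mathrm{Att}(W^{=1})$. Max plays the action that the attractor prescribes, using the midpoint of the slot, or the delay $M+1$ for the last slot. When Min cuts a wide gap, she regards the longer piece as wide. The attempt is abandoned if nature does not take the prescribed solid action, or cuts a wide gap outside its middle half.

Let $K$ be the number of labelled regions. An attempt that is not abandoned reaches $T$ within $K$ moves. In any case the run stays in $W^{=1}$ almost surely, because this set is closed.

Suppose that all gaps initially have length at least $\frac14$. Then wide gaps have length at least $4^{-K-1}$ throughout the attempt. By Lemma 8(1), nature complies at each move with probability bounded away from 0. The attempt thus succeeds with probability at least a constant $c_1>0$, whatever Min does.

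From an arbitrary state of $W^{=1}$, Max first makes a preliminary attempt, which she stops just after the first move from a diffuse state. Until then nature moves only at rigid states, where the probability of compliance does not depend on the lengths of gaps. By Lemma 8(2), with probability at least a constant $c_2>0$, the preliminary attempt ends in $T$ or with all gaps of length at least $\frac14$.

Max alternates preliminary and full attempts. Each pair takes boundedly many moves and reaches $T$ with conditional probability at least $c_1c_2$. ∎

**Lemma 10.** From every state outside $W^{=1}$, Min has a strategy ensuring $\mathcal P(\text{reach }T)<1$.

*Proof.* We use induction on the order of removal. Let $r$ be removed from $Y$, and start in $r$. As soon as the run leaves $Y$, Min switches to the strategy given by induction. It is therefore enough to ensure that, with positive probability, the run leaves $Y$ or never reaches $T$. If closure fails at $r$, the first move achieves this.

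Otherwise $Y$ is closed and $r^\top\notin\mathrm{Att}(Y)$. Min tracks labels from $r^\top$, and chooses actions and declarations that stay outside $\mathrm{Att}(Y)$. If he cuts a wide gap at move $k\ge1$, he makes the narrow piece shorter than $\varepsilon2^{-k}$, where $\varepsilon=c^2/(2M)$. Neither a move of Max nor a solid action can enter $\mathrm{Att}(Y)$. It remains to bound the probability that a non-solid action occurs while the run is in $Y$.

Let $n_k$ be the total length of the narrow gaps before move $k$. Set $n_k=0$ once the run has left $Y$ or a non-solid action has occurred. Then $n_1=0$ and $n_{k+1}\le n_k+\varepsilon2^{-k}$. At a diffuse state $n_{k+1}\le n_k$, and by Lemma 8(3) the conditional expectation of $n_{k+1}$ is at most $(1-c)n_k$. Summing over $k$ gives
$$c\sum_{k\ge1}\mathbb E\big[n_k\,\mathbf 1_{\text{move }k\text{ is from a diffuse state}}\big]\le\varepsilon .$$
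By Lemma 8(1), a move from a diffuse state is non-solid with conditional probability at most $Mn_k/c$. The probability in question is therefore at most $M\varepsilon/c^2=\frac12$. ∎

*Proof of Theorem 7.* Lemmas 9 and 10 give part 1. For part 2, let $W^{>0}$ be the ordinary attractor of $T$ on regions, with Max choosing among nature's possible actions. From $W^{>0}$, induction on the attractor rank gives a positive probability of reaching $T$ against each strategy of Min. From any other state, Min can stay outside $W^{>0}$ almost surely. ∎

## 5 Decidability Results for Quantitative Reachability

Fix an exponential STG with one clock $x$. If the game is not initialized, the delays chosen by the players affect nature's probabilities, and the finite abstraction of [1] does not apply. We work with the value as a function of the clock.

### 5.1 The value function

For a function $W$ on states, write $W_\ell(x)=W(\ell,x)$. For an edge $e$ into $\ell$, let $W_e(x)$ be $W_\ell(0)$ if $e$ resets the clock, and $W_\ell(x)$ otherwise.

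The Bellman operator $\mathcal B$ gives $1$ on targets. At any other state, $\mathcal BW$ is the supremum, infimum or expectation of $W$ after one move, according to the owner of the state.

The states of a location of nature are either all punctual or all exponential. At a non-target exponential location $q$,
$$(\mathcal BW)_q(x)=\int_x^\infty\alpha_q\,\mathrm e^{-\alpha_q(y-x)}\,\overline W_q(y)\,dy,\qquad \overline W_q=\sum_e\pi_eW_e, \tag{1}$$
where the edge probabilities $\pi_e$ are rational and constant on regions. Let $V^n=\mathcal B^n0$ and $V=\sup_nV^n$.

**Lemma 11.** The function $V$ is Lipschitz on each region, is constant in each location for $x>M$, and satisfies $V=\mathcal BV$. It is the least bounded measurable $W\ge0$ with $W\ge\mathcal BW$. For every $\varepsilon>0$, each player has a strategy that guarantees $V$ up to $\varepsilon$ from every state.

*Proof.* Let $\Lambda$ bound the rates. By induction, $V^n$ is $\Lambda$-Lipschitz on each region and constant on the unbounded ones. Indeed, the derivative of (1) is $\alpha_q((\mathcal BW)_q-\overline W_q)$, punctual locations give constants on regions, and running suprema and infima preserve Lipschitz constants. Hence $V^n\to V$ uniformly, and $V=\mathcal BV$. Leastness follows from the monotonicity of $\mathcal B$.

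By continuity on regions, every optimum is approached by moves that have delay 0 or take their edge at a rational clock value. Nearly optimal moves can therefore be selected measurably. Max chooses a large $n$ and plays nearly optimally for $V^{n-1},\dots,V^0$ in turn. Min plays within $\varepsilon2^{-k}$ of the optimum for $V$ at move $k$, which makes $V$ a supermartingale up to a total error $\varepsilon$. ∎

Fix $J=(j,j+1)$ with $j<M$. Let $Q$ be the set of non-target exponential locations whose invariant contains $J$. Let $c_\ell$ be the limit of $V_\ell$ at the right end of $J$. For a non-target location $\ell$ of a player, let $S_\ell\subseteq Q$ consist of the locations reachable from $\ell$ by non-resetting edges enabled in $J$, passing only through non-target locations of that player.

**Lemma 12.** For a non-target location $\ell$ of Max and $x\in J$,
$$V_\ell(x)=\max\Big(c_\ell,\ \max_{q\in S_\ell}\ \sup_{y\in J,\ y\ge x}V_q(y)\Big). \tag{2}$$
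For Min, the same formula holds with minima and infima.

*Proof.* For Max, the inequality $\ge$ follows from $V=\mathcal BV$. For $\le$, we show by induction on $n$ that $V^n_\ell$ is bounded by the right side, for all her locations at once. Consider a move from $(\ell,x)$.

If the move resets the clock or leaves $J$, its resulting state can also be reached from points arbitrarily close to the right end of $J$. It is thus worth at most $c_\ell$. Otherwise the move leads to $(\ell',y)$ with $y\in J$ and $y\ge x$.

- If $\ell'\in Q$, then $\ell'\in S_\ell$.
- If $\ell'$ is a target, is punctual, or belongs to Min, then $V_{\ell'}$ is non-decreasing on $J$. So $V_{\ell'}(y)\le c_{\ell'}\le c_\ell$.
- If $\ell'$ is a non-target location of Max, the induction hypothesis applies, since $S_{\ell'}\subseteq S_\ell$ and $c_{\ell'}\le c_\ell$.

For Min, the inequality $\le$ follows from $V=\mathcal BV$. If the paths defining $S_\ell$ can reach a cycle of his non-target locations, then $V_\ell=c_\ell=0$ on $J$. Otherwise these paths form an acyclic graph, and the dual case analysis proves $\ge$ by induction on that graph. ∎

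The running extrema in (2) feed back into (1), and could conceivably cause infinitely many changes of behaviour. We need a computable bound on their number. Uniform switching bounds are known for Lipschitz piecewise affine systems [18], but a running extremum has a discontinuous rate of change.

Call a vector function $g$ *$\varepsilon$-steady* on an interval if it is identically zero there, or if it never vanishes and $g/|g|$ stays within $\varepsilon$ of a fixed unit vector. The following lemma is in the spirit of the Rolle theorem for curves [13]. It is proved in the Appendix.

**Lemma 13.** Given rational matrices $A,G$ and positive rationals $C,\varepsilon$, one can compute $N$ with the following property. Let $u$ be a Lipschitz vector function on an open interval of length at most 1, with $|u'-Au|\le C|Gu|$ almost everywhere. Then removing at most $N$ points leaves intervals on each of which $Gu$ is $\varepsilon$-steady.

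**Proposition 14.** One can compute an integer $N$ and a finite set $\mathcal A$ of rational matrices with the following property. There are at most $N$ breakpoints in $[0,M]$, including the integers, such that between consecutive breakpoints the vector $X(x)=(V_\ell(x),V_\ell(0))_\ell$ satisfies $X'=AX$ for some $A\in\mathcal A$. Coordinates that violate an invariant are set to 0.

*Proof.* Work on $J$ and reverse time, putting $v_\ell(t)=V_\ell(j+1-t)$. For $q\in Q$, equation (1) gives
$$u_q:=v_q'=\alpha_q\Big(\sum_e\pi_ev_e-v_q\Big). \tag{3}$$
In particular $u=(u_q)_{q\in Q}$ is Lipschitz. Add an index $0$ with $u_0=0$, and let $n=|Q|+1$.

Consider a subinterval and an ordered partition of $Q\cup\{0\}$ such that $u_i<u_k$ throughout the subinterval whenever $i$ is in a lower class than $k$. Initially there is a single class. We show how to cut the subinterval into a computably bounded number of parts, on each of which either the desired equation holds or the partition can be refined. There can be at most $n-1$ successive refinements, so this proves the proposition.

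*First cut.* Let $t_0$ be the left end of the subinterval, and let $\Gamma_0$ be the class of $0$. For $q$ in a class below $\Gamma_0$, the function $v_q$ decreases. For $q$ in a class above $\Gamma_0$, it increases. By Lemma 12, at a non-target location $\ell$ of Max, $v_\ell$ is the maximum of the functions
$$m_{\Gamma_0}(t)=\max\Big(v_\ell(t_0),\max_{q\in S_\ell\cap\Gamma_0}\ \sup_{t_0\le s\le t}v_q(s)\Big),\qquad m_\Gamma(t)=\max_{q\in S_\ell\cap\Gamma}v_q(t),$$
where $\Gamma$ ranges over the higher classes that meet $S_\ell$.

For each of these functions, including $m_{\Gamma_0}$, we have $m_\Gamma'(t)\in\{u_i(t):i\in\Gamma\}$ almost everywhere. The difference of two of them is thus strictly monotone, so they meet at most once. Locations of Min are symmetric. After at most $n^2$ cuts per location, each non-target player location $\ell$ has on each part a fixed class $\Gamma(\ell)$ such that $v_\ell'(t)\in\{u_i(t):i\in\Gamma(\ell)\}$ almost everywhere.

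*Second cut.* Let $Gu$ list the differences $u_i-u_k$ within classes, and choose $i(\ell)\in\Gamma(\ell)$. Then $|v_\ell'-u_{i(\ell)}|\le|Gu|$ almost everywhere. Targets, punctual locations and resetting edges contribute constants to (3). Differentiating (3) therefore gives $|u'-Au|\le C|Gu|$, where $A,G,C$ come from a computable finite set. Apply Lemma 13 with $\varepsilon=1/(3n^2)$.

On a part where $Gu\equiv0$, we have $v_\ell'=u_{i(\ell)}$. Together with (3), this is a linear equation for $X$ from a computable finite list.

On any other part, fix a time. At that time some difference within a class is at least $|Gu|/n$. Sorting that class by the values $u_i$ splits it into two sets separated by at least $|Gu|/n^2$. The vector $Gu/|Gu|$ varies by at most $2\varepsilon<1/n^2$ on the part. So the two sets remain strictly separated, and the partition is refined. ∎

### 5.2 Computing the value

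A *certificate* is a function $W\ge0$ on states with the following properties.

- It has finitely many breakpoints in $[0,M]$, including the integers. Between consecutive breakpoints, each $W_\ell$ extends analytically to the closed interval. Beyond $M$, each $W_\ell$ is constant.
- $W\ge\mathcal BW$ at targets, player locations and punctual locations.
- At every other location $q$, the function $W_q$ is continuous, and away from the breakpoints its *slack* $\alpha_q(W_q-\overline W_q)-W_q'$ is non-negative.

Multiplying the slack by $\mathrm e^{-\alpha_q(y-x)}$ and integrating over $y\ge x$ gives $W_q\ge(\mathcal BW)_q$. So every certificate dominates $V$. By Proposition 14, $V$ is itself a certificate.

**Theorem 15.** The value $V(s_0)$ at the initial state can be computed to any given precision.

*Proof.* The numbers $V^n(s_0)$ increase to $V(s_0)$. They are computable on a grid, because $\mathcal B$ is non-expansive in the supremum norm and the $V^n$ are $\Lambda$-Lipschitz on regions.

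For upper bounds, fix a number of pieces, a degree and a rational $r$. The existence of a piecewise polynomial certificate of that size with $W(s_0)<r$ is a sentence about the real field, so it is decidable [19]. By enumerating these sentences we obtain upper bounds. It remains to find, for each $\eta\in(0,1)$, a piecewise polynomial certificate with $W(s_0)\le V(s_0)+\eta$. Its coefficients and breakpoints may be arbitrary reals.

Let $\varphi(v)=v+\eta v(1-v)$ and $U=\varphi\circ V$. On $[0,1]$ the function $\varphi$ is increasing and concave, and it fixes 0 and 1. So $U=\mathcal BU$ at targets and player locations, and $U\ge\mathcal BU$ at punctual locations. Since $V_q'=\alpha_q(V_q-\overline V_q)$, the slack of $U$ at $q$ is
$$\alpha_q\eta\sum_e\pi_e(V_e-V_q)^2. \tag{4}$$

Add breakpoints so that each $U_\ell$ is monotone on each piece. Let $\mathcal K$ be the finite set of values and one-sided limits of $U$ at breakpoints. On a closed bounded piece, consider the following analytic expressions: the derivatives $U_\ell'$, the differences $U_\ell-U_{\ell'}$, the differences $U_\ell-\gamma$ for $\gamma\in\mathcal K$, and the slacks. Those that are not identically zero have finitely many zeros, all of order at most some $m$.

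Keep the constant functions $U_\ell$. Replace each of the others by a polynomial $W_\ell$ that is close to it in the $C^{m+2}$ norm, and agrees with it to order $m+1$ at these zeros and at the ends of the piece. Such polynomials exist by Weierstrass approximation followed by a Hermite correction. Use the same polynomial for identical functions. Keep the values at the breakpoints and beyond $M$.

If the approximation is close enough, every expression that is not identically zero keeps its sign at every point. Away from its zeros this follows from uniform closeness. Near a zero $x_0$, the expression has size at least a constant times $|x-x_0|^m$, while its change is at most an arbitrarily small constant times $|x-x_0|^{m+1}$.

Expressions that vanish identically continue to do so. This needs an argument only for a slack. By (4), its vanishing means that $V_e\equiv V_q$ for all enabled edges $e$. Then $V_q'\equiv0$, so all the functions involved are constants and were kept.

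Thus $W$ has non-negative slacks and is monotone on each piece. It has the same values and one-sided limits as $U$ at breakpoints. In particular $W\ge0$, continuity is preserved, and the conditions at targets and punctual locations are unchanged.

At a player location, monotonicity shows that $(\mathcal BU)_\ell(x)$ is the optimum of the numbers $U_e(x)$, for $e$ enabled at $x$, and of certain constants in $\mathcal K$. The same formula, with the same constants, holds for $W$. All the relevant signs are preserved, so $W_\ell=(\mathcal BW)_\ell$. Hence $W$ is a certificate, and $W(s_0)=\varphi(V(s_0))\le V(s_0)+\eta$. ∎

### 5.3 Exact thresholds

Theorem 15 and Lemma 11 answer every instance with $V(s_0)\ne p$. When $V(s_0)=p$, we must also decide whether the value can be attained. As in the analysis of countable stochastic games in [14], we consider the moves that preserve the value.

Call a player's move *optimal* if it preserves $V$. Let $Z$ be the set of states with $V=0$. A run *stalls* if all the players' moves are optimal and it never visits $T\cup Z$. A player *errs* by making the first non-optimal move of the run. Max also errs if the run stalls.

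**Lemma 16.** Suppose that $V(s_0)=p$. A player can ensure the weak inequality ($\ge p$ for Max, $\le p$ for Min) if and only if that player has a strategy that almost surely does not err, against every opposing strategy. The strict inequality can be ensured if and only if some such strategy also makes every opposing strategy err with positive probability.

*Proof.* Let $\xi_k$ be the value of the $k$th state, frozen just before the first non-optimal move. This is a bounded martingale, and its limit $\xi$ has expectation $p$. On runs where nobody errs, $\xi$ almost surely equals the indicator of reaching $T$.

On stalling runs, $\xi>0$ almost surely. Indeed, if nature moves finitely often, then $\xi_k$ is eventually constant. Otherwise the run almost surely visits, infinitely often, states where $x$ is an integer or exceeds $M$. The function $V$ takes finitely many values on these states.

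Take a strategy that almost surely does not err. If the opponent's first non-optimal move changes the value by $\eta>0$, switch to a $2^{-i}$-optimal strategy, where $i$ is least with $2^{-i}\le\eta/2$. Compare the indicator of reaching $T$ with $\xi$. Runs without errors contribute zero to the expected difference, and the opponent's errors contribute strictly in the player's favour. This proves both sufficiency claims.

Conversely, suppose that the player errs with positive probability against a strategy $\tau$. Modify $\tau$ to play $\varepsilon$-optimally from the moment when it would make the first non-optimal move, or just after the player makes it.

If the player is Max, the probability of reaching $T$ is then at most $p-d+\varepsilon$. Here $d>0$ is the expected loss of value in her non-optimal move plus $\mathbb E[\xi\,\mathbf 1_{\text{stall}}]$.

If the player is Min, choose $n$ such that he errs within $n$ moves with positive probability. Let $\tau$ also switch to $\varepsilon$-optimal play after $n$ moves. The probability is then at least $p+d-\varepsilon$, where $d>0$ is the expected increase of value caused by these errors.

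In both cases $d$ does not depend on $\varepsilon$, so the weak inequality fails. Finally, if almost surely neither player errs, the probability is exactly $p$, and the strict inequality fails. ∎

**Theorem 17.** For exponential one-clock STGs, quantitative reachability with thresholds $<,\le,\ge,>$ is Turing reducible to $\mathbf T$.

*Proof.* For rational $A$ and $t\in[0,1]$, the entries of $\mathrm e^{At}$ are combinations of $t^k\mathrm e^{at}\cos bt$ and $t^k\mathrm e^{at}\sin bt$ with computable real algebraic parameters. By the addition formulas, they are effectively definable in the language of $\mathbf T$.

Consider the functions of the form given by Proposition 14, with arbitrary breakpoints, initial vectors on the pieces, values at the breakpoints and constants beyond $M$. They form a definable family, and being a certificate is a first-order condition. Since $V$ is the least certificate in this family, $V$ is effectively definable. So the oracle compares $V(s_0)$ with $p$, and we may assume equality.

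Using the oracle, find the number and order of a set of breakpoints, including the integers up to $M$, with the following property. On each piece, each $V_\ell$ is constant or strictly monotone, and the signs of all $V_\ell$ and $V_\ell-V_e$ are constant. Such a set exists by analyticity, and the least such set is definable. Call the breakpoints and the open intervals they delimit *cells*.

A move from $(\ell,x)$ that takes $e$ at clock value $y$ is optimal exactly when $V_\ell(x)=V_\ell(y)=V_e(y)$. Since $V_\ell$ is monotone, this depends only on $e$, the cells of $x$ and $y$, and whether $x=y$. The oracle computes this finite table, and the cells that make up $Z$.

Build a game $\mathcal G^*$ as follows. Rescale the clock by an increasing piecewise linear bijection that sends the breakpoints to consecutive integers and has slope 1 afterwards. Record in each location the cell in which it was entered. Add a second clock, reset on every edge, to detect zero delays. Redirect the non-optimal moves of Min to a new sink $\oplus$, and those of Max to a new sink $\ominus$.

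Rescaling changes densities by bounded factors, so $\mathcal G^*$ is regenerative. Its automaton is computable from the table. Theorem 7 therefore applies to it.

Up to null sets, Max does not err exactly when the run of $\mathcal G^*$ visits $T\cup Z\cup\{\oplus\}$. Min does not err exactly when it avoids $\oplus$. So Theorem 7 computes the set $Y$ of states from which $\Diamond$ can almost surely avoid erring. By Lemma 16, this decides the weak thresholds.

For a strict threshold, reject if $s_0\notin Y$. Otherwise delete the moves of $\Diamond$ that leave $Y$. Any strategy that almost surely does not err stays in $Y$ almost surely, by the opposing strategies of Theorem 7.

- If $\Diamond$ is Max, test whether she can reach $\oplus$ with positive probability in the restricted game. This is necessary by Lemma 16. It is sufficient because she can follow the attractor for boundedly many moves, and then switch to a strategy that does not err.
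- If $\Diamond$ is Min, every strategy in the restricted game avoids $\oplus$ almost surely. Test whether he can ensure $\mathcal P(\text{reach }T\cup Z)<1$.

Both tests are instances of Theorem 7. ∎

Removing the oracle would solve a long-standing open problem. The *bounded continuous Skolem problem*, with rational data, asks whether $f$ has a zero in $[0,1]$. Here $f$ is given by a homogeneous linear differential equation with constant rational coefficients and rational initial values. It is known to be decidable only under Schanuel's conjecture [8]. A related reduction for continuous-time Markov decision processes appears in [16].

**Proposition 18.** This problem reduces to quantitative reachability for exponential $1\frac12$-player STGs with one clock.

*Proof.* The function $-f^2$ also satisfies such an equation. So a positive multiple of it is the first coordinate of $\mathrm e^{At}b$, for computable rational $A$ and $b$ with $|b_i|\le1$. Choose a positive integer $\lambda$ with $\sum_k|A_{ik}|\le\lambda$ for all $i$.

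Create exponential locations $(i,\pm)$ of rate $\lambda$, and use payoffs as in Section 3.1. If the delay at $(i,\pm)$ ends with $x\ge1$, the run ends with expected payoff $\pm b_i$. Otherwise it moves to $(k,\pm\operatorname{sgn}A_{ik})$ with probability $|A_{ik}|/\lambda$, and ends with payoff 0 with the remaining probability.

Let $g_i(t)$ be the expected payoff from $(i,+)$ when $x=1-t$. Then $g'=(A-\lambda I)g$ and $g(0)=b$, so $g(t)=\mathrm e^{-\lambda t}\mathrm e^{At}b$. Player $\Diamond$ makes a single move, choosing $x\in[0,1]$ and entering $(1,+)$. She can win with probability at least $\frac12$ exactly when $f$ has a zero in $[0,1]$. ∎

This completes the proof of Theorem 2.

## 6 Discussion

For exponential delays, the qualitative and quantitative problems have different frontiers. The qualitative problem depends only on whether certain probabilities stay bounded away from zero, and one bit per gap records this for any number of clocks. The value depends on ratios of small probabilities, and these can encode counters. Exact thresholds are undecidable as soon as a second clock lets the game compare a stored number with a new one.

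Several cases are not covered by our results.

- For uniform delays, we treat neither qualitative reachability with several clocks nor quantitative reachability with one clock. Lemma 8 fails in the first case. In the second, equation (3) no longer has constant coefficients.
- We do not settle approximability for exponential games with two to five clocks, or for exponential $1\frac12$-player games with several clocks.
- Theorem 17 concerns inequalities. It does not address whether a deterministic strategy can achieve a probability exactly equal to a given $p\in(0,1)$.

## Appendix: Proof of Lemma 13

We may assume $\varepsilon<1$. Put $g=Gu$ and $k=GAu$. Then $|g'-k|\le C_1|g|$ almost everywhere, for a computable $C_1$. We use induction on $\dim\ker G$.

Suppose first that $\ker G\subseteq\ker GA$, which includes the case $\ker G=0$. Then $GA=BG$ for a rational matrix $B$, so $|g'|\le C_2|g|$ for a computable $C_2>0$. By Grönwall's inequality, $g$ vanishes everywhere or nowhere. In the second case $g/|g|$ is $C_2$-Lipschitz. It suffices to cut the interval into parts of length at most $\varepsilon/C_2$.

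Otherwise, let $H$ be the matrix with $Hu=(g,k)$. Its kernel is strictly smaller than that of $G$, and $|Gu|\le|Hu|$. By induction, we can cut the interval into parts on which $Hu$ is $\eta$-steady. Here $\eta\le\varepsilon^2/4$ is a positive rational, chosen below in terms of $C_1$ and $\varepsilon$.

Consider one of these parts. If $Hu\equiv0$ there, then $g\equiv0$. Otherwise $Hu/|Hu|$ stays within $\eta$ of a unit vector $(d_1,d_2)$. If $|d_1|\ge\sqrt\eta$, then $g$ never vanishes, and its direction stays within $2\sqrt\eta\le\varepsilon$ of $d_1/|d_1|$.

In the remaining case, $|d_2|\ge1-\sqrt\eta$ and $|g|\le2\sqrt\eta\,|Hu|$. Hence, almost everywhere,
$$\left|\frac{g'}{|Hu|}-d_2\right|\le(1+2C_1)\sqrt\eta .$$
Put $d=d_2/|d_2|$ and write $g=ad+b$, with $a$ scalar and $b\perp d$. Choose $\eta$ so small that the last inequality implies $a'>0$ and $|b'|\le\frac\varepsilon4a'$ almost everywhere.

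Then $a$ is strictly increasing, and $b$ is an $\frac\varepsilon4$-Lipschitz function of $a$. Extend this function by constants to the whole real line, and let $b_0$ be its value at $a=0$. Since $b_0\perp d$,
$$|g-(ad+b_0)|\le\tfrac\varepsilon4|a|\le\tfrac\varepsilon4|ad+b_0| .$$

Remove the point where $a=0$, if there is one. Elsewhere $g\ne0$, and its direction is within $\varepsilon/2$ of the direction of $ad+b_0$. The latter moves monotonically along a half circle if $b_0\ne0$, and is constant on each side of $a=0$ if $b_0=0$. So at most $\lceil2\pi/\varepsilon\rceil$ further cuts make $g$ $\varepsilon$-steady. All the bounds used are computable from $A$, $G$, $C$ and $\varepsilon$. ∎
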